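\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\sigma}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Cs}{\mathrm{C}_{\mathrm s}}
\newcommand{\Ob}{\mathcal{O}_3}
\newcommand{\Wh}{\mathcal{W}_3}
\newcommand{\bW}{\mathbf{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Whitney disks and ruled surfaces]{Whitney disks, ruled surfaces and the three-point embedding obstruction in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arone and Krushkal defined two secondary obstructions to embedding a $2$-complex in $\R^4$, one from configuration spaces of three points and one from Whitney disks, and proved that they are equal. We give a short proof of their theorem. The first obstruction counts the intersections of the complex with certain surfaces swept out by straight chords, and replacing these surfaces by the Whitney disks changes the count by a coboundary. The complex is not subdivided, and the Whitney disks need not be split or framed.
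\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite simplicial $2$-complex. The vanishing of van Kampen's obstruction \cite{vK} is necessary for $K$ to embed in $\R^4$, but Freedman, Krushkal and Teichner \cite{FKT} showed that it is not sufficient. Arone and Krushkal \cite{AK} constructed a secondary obstruction in two ways, and their main theorem says that the two constructions agree. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{The obstruction from configuration spaces}\label{intro O}
Write $\C(X,n)$ for the space of ordered $n$-tuples of distinct points of $X$, and put $\nu(v)=v/|v|$. The map $(a,b)\mapsto\nu(b-a)$ is a $\Sigma_2$-equivariant homotopy equivalence from $\C(\R^d,2)$ to the antipodal sphere $S^{d-1}$, and we use it to regard maps to $\C(\R^d,2)$ as maps to $S^{d-1}$. Set $Y=(S^{d-1})^3$. A $\Sigma_2$-map $g\colon \C(K,2)\to S^{d-1}$ gives a $\Sigma_3$-map
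\begin{equation}\label{eq: G}
G\colon \C(K,3)\longrightarrow Y,\qquad G(x,y,z)=\bigl(g(x,y),\,g(y,z),\,g(z,x)\bigr).
\end{equation}
If $g$ comes from an embedding in $\R^d$, then $G$ factors through
\begin{equation}\label{eq: p}
p\colon \C(\R^d,3)\longrightarrow Y,\qquad p(a,b,c)=\bigl(\nu(b-a),\,\nu(c-b),\,\nu(a-c)\bigr).
\end{equation}
The class $\Ob(K,g)$ is the primary obstruction to lifting $G$ through $p$, equivariantly and up to homotopy. In \cite{AK} this lifting problem is the passage from the second to the third stage of a version of the Goodwillie--Weiss tower. For $d=4$ the class lies in $H^6_{\Sigma_3}(\C(K,3);\Z[-1])$, where $\Z[-1]$ is the sign representation.

\subsection{The obstruction from Whitney disks}
Let $\Cs(K,n)\subset \C(K,n)$ be the union of all products of $n$ pairwise disjoint closed simplices. Suppose that $f\colon K\to\R^4$ is in general position and that the intersections between images of disjoint $2$-simplices are paired by a system $\bW$ of Whitney disks with disjoint Whitney arcs. Let $W_{ij}$ be the sum of the disks belonging to $\s_i,\s_j$. The geometric obstruction $\Wh(K,f,\bW)$ is the class of the cocycle
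\begin{equation}\label{eq: w3}
w_3(\s_1\times\s_2\times\s_3)=W_{12}\cdot f(\s_3)+W_{23}\cdot f(\s_1)+W_{31}\cdot f(\s_2)
\end{equation}
on $\Cs(K,3)$. Orientations are recalled in Section \ref{sec: disks}. Sums of this kind go back to Matsumoto \cite{Mat}; see also \cite{ST}.

Using Whitney moves, Arone and Krushkal associate to $(f,\bW)$ a $\Sigma_2$-map $F_{f,\bW}$ on $\Cs(K,2)$. We need only one of its properties: it equals $\nu(f(y)-f(x))$ unless $x$ and $y$ lie near the two arcs of a single Whitney disk. We call a map with this property \emph{adapted} to $(f,\bW)$; see Definition \ref{def: adapted}.

\begin{theorem}\label{thm: main}
Let $K,f,\bW$ be as above. Let $g\colon\C(K,2)\to S^3$ be a $\Sigma_2$-map whose restriction to $\Cs(K,2)$ is equivariantly homotopic to $F_{f,\bW}$, or to any map adapted to $(f,\bW)$. Then
\[
\Wh(K,f,\bW)=i^*\Ob(K,g)\ \in\ H^6_{\Sigma_3}(\Cs(K,3);\Z[-1]),
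\]
where $i\colon\Cs(K,3)\to\C(K,3)$ is the inclusion.
\end{theorem}

The case of split Whitney disks and the map $F_{f,\bW}$ is \cite[Theorem 4.1]{AK}.

\subsection{The idea of the proof, and earlier work}
The class $\Ob$ counts triples $(x,y,z)$ for which the three vectors in \eqref{eq: G} are equal. Since the Whitney arcs are disjoint, at most one of these vectors, say $g(x,y)$, differs from the direction given by $f$. The three vectors are then equal precisely when
\begin{enumerate}
\item $g(x,y)$ points backwards, from $f(y)$ to $f(x)$, and
\item $f(z)$ lies on the chord between $f(x)$ and $f(y)$.
\end{enumerate}
Condition (1) does not involve $z$. It defines a curve of pairs $(x,y)$ joining two double points of $f$. The chords along this curve sweep out a ruled surface, whose boundary is essentially the Whitney circle, and (2) says that $f(z)$ lies on this surface. So $\Ob$ is given by formula \eqref{eq: w3}, with ruled surfaces in place of Whitney disks.

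The proof in \cite{AK}, the only earlier one known to us, takes a different route. It splits the disks and subdivides $K$ to reach a Borromean model, and builds a lift over the $5$-skeleton of $\Cs(K,3)$ from surgeries on a capped torus. It then recognizes a Whitehead product in $\pi_5(S^3\vee S^3)$ by finding linked point preimages. None of these steps is needed here. The comparison uses Sard's theorem and the sign of one determinant.

Several ingredients are due to others. Counting triples of codirected vectors is Munson's idea \cite{Mun1}, introduced for smooth embeddings. He also states there that his class is cobordant to one obtained by following Haefliger's generalized Whitney trick, and that for $2$-spheres in $\R^4$ it is the invariant of \cite{ST}. The corresponding description of $\Ob$ as a Thom class is in \cite[Section 5]{AK}, where it is not used for the comparison with $\Wh$. We derive it directly from Lemma \ref{lem: diagonal}, an elementary fact that may well be known. The use of an equivariant map to produce a null-bordism of the double points is due to Haefliger \cite{Hae}. For generalized Whitney disks built from such data see \cite{HQ} and \cite[Section 6.3]{Mun2}. What we add is the observation that for an adapted map the codirection condition separates into (1) and (2), and the resulting proof of Theorem \ref{thm: main}.

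\subsection{Outline of the paper}
Section \ref{sec: Thom} identifies $\Ob$ with a Thom class, Section \ref{sec: disks} defines adapted maps, and Section \ref{sec: proof} proves Theorem \ref{thm: main}. The summary statement \cite[Theorem 1.5]{AK} contains two further assertions: $\Ob$ is a complete obstruction to the lifting problem when $3\dim K=2d-2$, and it detects complexes whose van Kampen obstruction vanishes. These are recovered in Corollary \ref{cor: Thom} and Section \ref{sec: example}. From \cite{AK} we use only definitions.

\section{The cohomological obstruction as a Thom class}\label{sec: Thom}

In this section $d\ge3$ and $K$ is a finite CW complex of any dimension. The $3$-cycles in $\Sigma_3$ permute the factors of $Y$ cyclically, and the transposition $(12)$ acts by $(u_1,u_2,u_3)\mapsto(-u_1,-u_3,-u_2)$. The diagonal $\Delta=\{(u,u,u)\}\subset Y$ is an invariant submanifold of codimension $2d-2$. Three nonzero vectors with sum zero cannot all have the same direction, so the image of $p$ misses $\Delta$.

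\begin{lemma}\label{lem: diagonal}
The map $p\colon\C(\R^d,3)\to Y\smallsetminus\Delta$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Forgetting the third point and projecting to the first factor give fiber bundles $\C(\R^d,3)\to\C(\R^d,2)$ and $Y\smallsetminus\Delta\to S^{d-1}$. The map $p$ covers the equivalence $\C(\R^d,2)\to S^{d-1}$. On the fiber over $(a,b)$ it is
\[
\R^d\smallsetminus\{a,b\}\longrightarrow (S^{d-1}\times S^{d-1})\smallsetminus\{\text{point}\},\qquad c\longmapsto\bigl(\nu(c-b),\nu(a-c)\bigr).
\]
Both spaces are homotopy equivalent to $S^{d-1}\vee S^{d-1}$, and small spheres around $b$ and $a$ are mapped with bidegrees $(\pm1,0)$ and $(0,\pm1)$. The map of fibers is therefore a homology equivalence of simply connected spaces. Whitehead's theorem and the five lemma finish the proof.
\end{proof}

Identify the normal space of $\Delta$ at $(u,u,u)$ with $u^\perp\oplus u^\perp$ by
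\begin{equation}\label{eq: normal}
(\xi_1,\xi_2,\xi_3)\longmapsto(\eta_1,\eta_2)=(\xi_1-\xi_2,\ \xi_2-\xi_3),
\end{equation}
and orient it by giving both summands the same orientation. The transposition $(12)$ acts by $(\eta_1,\eta_2)\mapsto(-\eta_1-\eta_2,\eta_2)$, which has determinant $(-1)^{d-1}$. Thus $\Delta$ has a Thom class
\[
U\in H^{2d-2}_{\Sigma_3}\bigl(Y,Y\smallsetminus\Delta;\Z[(-1)^{d-1}]\bigr),
\]
where odd permutations act on the coefficients by $(-1)^{d-1}$. Equivariant cohomology means Borel cohomology; on a free complex it is computed by equivariant cellular cochains. We also write $U$ for the image of this class in the cohomology of $Y$.

Recall the description of the primary obstruction to a lifting problem (see \cite[Chapter VI]{Wh}, applied to Borel constructions). Regard an equivariant map $Y_0\to Y$ of simply connected spaces as an inclusion, and let $\pi=H_n(Y,Y_0)\cong\pi_n(Y,Y_0)$ be the first nonzero relative group. The identity of $\pi$ defines a fundamental class in $H^n_{\Sigma_3}(Y,Y_0;\pi)\cong\operatorname{Hom}_{\Sigma_3}(\pi,\pi)$. For a map to $Y$ from a free $\Sigma_3$-space, the primary obstruction to a lift is the pullback of this class, and all further obstructions lie in degrees above $n$. This is the definition of $\Ob$ in \cite[Section 2.2]{AK}. It involves one universal choice of sign, the identification of $\pi$ with $\Z$, which we fix by \eqref{eq: normal}.

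\begin{corollary}\label{cor: Thom}
We have $\Ob(K,g)=G^*U$. If $3\dim K\le 2d-2$, this class vanishes if and only if $G$ lifts through $p$ up to equivariant homotopy.
\end{corollary}

\begin{proof}
By Lemma \ref{lem: diagonal} we may take $Y_0=Y\smallsetminus\Delta$. The Thom isomorphism shows that $n=2d-2$, that $\pi=\Z[(-1)^{d-1}]$, and that the fundamental class is $U$. If $3\dim K\le n$, the further obstructions vanish for reasons of dimension.
\end{proof}

\section{Whitney disks and adapted maps}\label{sec: disks}

\subsection{Conventions}
From now on $d=4$, and $K$ is a finite simplicial $2$-complex with oriented simplices. A \emph{double point} of $f\colon K\to\R^4$ is a pair $(x,y)\in\Cs(K,2)$ with $f(x)=f(y)$. We take $f$ to be smooth on each simplex.\footnote{A general position PL map can be approximated by such a map with the same double points. A close approximation does not change the numbers \eqref{eq: w3}, and changes an adapted map only by a small homotopy.} By general position there are finitely many double points, each a transverse intersection between the interiors of two $2$-simplices.

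A disk $W\in\bW$ belongs to two disjoint $2$-simplices, for which we fix an order $(\s,\tau)$. It pairs a negative double point $(x_-,y_-)\in\s\times\tau$ with a positive one $(x_+,y_+)$. Its Whitney arcs are an arc $\alpha\subset\operatorname{int}\s$ from $x_-$ to $x_+$ and an arc $\beta\subset\operatorname{int}\tau$ from $y_-$ to $y_+$. As in \cite[Definition 3.4]{AK}, the disk is oriented so that
\[
\partial W=f(\alpha)-f(\beta).
\]
Reversing the order of $\s,\tau$ reverses this orientation. The disks miss the image of the $1$-skeleton, and the arcs of all the disks are pairwise disjoint in $K$. We make no assumption on framings or on other intersections of the disks.

Choose closed disk neighborhoods $D_W\subset\operatorname{int}\s$ of $\alpha$ and $E_W\subset\operatorname{int}\tau$ of $\beta$, so that all these neighborhoods are pairwise disjoint. The $4$-ball $B_W=D_W\times E_W$ contains exactly two double points. Let $L_W\subset K$ be the subcomplex of simplices disjoint from $\s\cup\tau$. Every double point with a coordinate in $D_W\cup E_W$ is one of those paired by $W$, so
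\begin{equation}\label{eq: disjoint}
f(L_W)\cap f(D_W\cup E_W)=\emptyset .
\end{equation}

For a $k$-cochain $c$ on $L_W$, let $j_W(c)$ be the equivariant $(k+4)$-cochain on $\Cs(K,3)$, with coefficients in $\Z[-1]$, that equals $c(\rho)$ on $\s\times\tau\times\rho$ and vanishes outside the orbits of these cells. Since $\s$ and $\tau$ have top dimension, $j_W$ commutes with the coboundary. Formula \eqref{eq: w3} now reads
\begin{equation}\label{eq: w3 sum}
w_3=\sum_{W\in\bW}j_W(c_W),\qquad c_W(\rho)=W\cdot f(\rho).
\end{equation}

\subsection{Adapted maps}

\begin{definition}\label{def: adapted}
A $\Sigma_2$-map $g\colon\Cs(K,2)\to S^3$ is \emph{adapted} to $(f,\bW)$ if, for some choice of neighborhoods as above,
\begin{equation}\label{eq: Gauss}
g(x,y)=\nu\bigl(f(y)-f(x)\bigr)
\end{equation}
whenever neither $(x,y)$ nor $(y,x)$ lies in the interior of a ball $B_W$.
\end{definition}

Adapted maps exist. Indeed, the degree of \eqref{eq: Gauss} on $\partial B_W$ is the sum of the signs of the double points in $B_W$, which is zero.

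The map $F_{f,\bW}$ of \cite[Section 3.3]{AK} is an example. It is obtained from $f\times f$ by making, for each $W$, the modification
\[
(x,y)\longmapsto\bigl(f^{s(y)}(x),f(y)\bigr)\quad\text{on }\s\times\tau,
\]
and the symmetric one on $\tau\times\s$. Here $f^s$, $0\le s\le1$, is the Whitney move along $W$, a homotopy of $f=f^0$ supported in $D_W$. The function $s(y)$ is $1$ on a disk around $\beta$ and falls to $0$ across a collar. Take $E_W$ to be that disk together with its collar. The modification is then supported in $B_W$.

\begin{remark}
Two conventions in that construction have no effect on Theorem \ref{thm: main}.

First, a split disk whose interior meets one of its own two simplices is removed at the outset in \cite{AK}, by a Whitney move. Such a disk meets no third simplex, so it contributes nothing to $w_3$. The move is a homotopy that fixes the $1$-skeleton and avoids the boundaries of the other disks, so their contributions are unchanged. It therefore suffices to treat the new map and the remaining disks.

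Second, when two disks $W\neq W'$ belong to the same simplices, one may perform their moves simultaneously. This also modifies $f\times f$ on $D_W\times E_{W'}$. The move along $W$ avoids $f(E_{W'})$, so scaling $s$ to zero on these products is a homotopy to the adapted map above.
\end{remark}

\section{Equality of the two obstructions}\label{sec: proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Restrict $G$ to the $6$-dimensional complex $X=\Cs(K,3)$. By Corollary \ref{cor: Thom} and homotopy invariance, we must show that $G^*U=[w_3]$ when $g$ is adapted.

\medskip
\noindent\textbf{Step 1: one disk at a time.}
The triples $(x,y,z)\in X$ with $(x,y)\in B_W$ form the set $B_W\times L_W$. For such a triple $z\notin D_W\cup E_W$. As the neighborhoods of the arcs are disjoint, neither $(y,z)$ nor $(z,x)$ lies, in either order, in any ball $B_{W'}$. Hence the $\Sigma_3$-translates of the sets $B_W\times L_W$ are pairwise disjoint, and on $B_W\times L_W$
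\begin{equation}\label{eq: local}
G(x,y,z)=\bigl(g(x,y),\ \nu(f(z)-f(y)),\ \nu(f(x)-f(z))\bigr).
\end{equation}
Outside these translates $G(x,y,z)=p(f(x),f(y),f(z))$, which is not in $\Delta$. We may thus work with one disk $W$, and we drop the subscript from $D,E,B,L$. All homotopies below are extended equivariantly.

\medskip
\noindent\textbf{Step 2: the ruled surface.}
Make $g$ smooth on $B$ by a homotopy rel $\partial B$, and consider
\[
h\colon B\times[0,\infty)\longrightarrow\R^4,\qquad h(x,y,\lambda)=f(y)-f(x)+\lambda\, g(x,y).
\]
By \eqref{eq: Gauss}, $h$ has no zeros over $\partial B$. Its zeros with $\lambda=0$ are the two double points, and they are regular for $h|_{\lambda=0}$. To make the other zeros regular, replace $g$ by $\nu(g+\chi q)$, where $\chi$ is smooth, positive on $\operatorname{int}B$ and zero on $\partial B$, and $q\in\R^4$ is small. Over $\operatorname{int}B\times(0,\infty)$ the derivatives of $h$ with respect to $\lambda$ and $q$ span $\R^4$, so almost every $q$ works by Sard's theorem.

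Now $A=h^{-1}(0)$ is a $1$-manifold whose boundary consists of the two double points. It is compact, since $\lambda=|f(x)-f(y)|$ on $A$. Call a tangent vector $\theta$ of $A$ positive if $(n_1,\dots,n_4,\theta)$ is a \emph{negative} basis for $B\times[0,\infty)$ whenever $dh$ takes $n_1,\dots,n_4$ to a positive basis of $\R^4$. At a double point of sign $\epsilon$, the determinant of $dh|_{TB}=(-df_x,df_y)$ has sign $\epsilon$, so the $\lambda$-component of $\theta$ has sign $-\epsilon$. Therefore
\begin{equation}\label{eq: boundary A}
\partial A=(x_+,y_+,0)-(x_-,y_-,0).
\end{equation}
The ruled surface associated with $W$ is the map
\[
R\colon A\times[0,1]\longrightarrow\R^4,\qquad R(x,y,\lambda,t)=(1-t)f(x)+tf(y),
\]
with the product orientation on its domain.

By Sard's theorem there is an arbitrarily small $v\in\R^4$ such that $f_v=f+v$ is transverse to $R$ on every simplex of $L$. In particular $R$ misses the image under $f_v$ of the $1$-skeleton of $L$. Choose a continuous $\psi\colon B\to[0,1]$ equal to $0$ on $\partial B$ and to $1$ near the projection of $A$, and replace $f(z)$ by $f(z)+\psi(x,y)v$ in \eqref{eq: local}. By \eqref{eq: disjoint}, for small $v$ this changes $G$ by a homotopy rel $\partial B\times L$. We keep the name $G$ for the result.

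\medskip
\noindent\textbf{Step 3: codirected triples are intersections with $R$.}
For $(x,y,z)\in B\times L$ write
\[
a=f(x),\qquad b=f(y),\qquad c=f(z)+\psi(x,y)v,\qquad u=g(x,y).
\]
Then $c\ne a,b$, and $G(x,y,z)\in\Delta$ if and only if $c-b$ and $a-c$ are positive multiples of $u$. This means that
\begin{equation}\label{eq: chord}
c-b=(1-t)\lambda u,\qquad a-c=t\lambda u
\end{equation}
for some, necessarily unique, $\lambda>0$ and $0<t<1$. Equivalently, the map
\[
\Psi(x,y,\lambda,t,z)=\bigl(b-a+\lambda u,\ \ c-(1-t)a-tb\bigr)\in\R^4\oplus\R^4,
\]
defined on $B\times[0,\infty)\times[0,1]\times L$, vanishes. Its first component is $h$, and where $h=0$ its second component is $f_v(z)-R$. So the points of $G^{-1}(\Delta)$ in $B\times L$ correspond bijectively to the intersections of $R$ with $f_v|_L$. At each of them $z$ is interior to a $2$-simplex $\rho$.

To compare signs, compute $\det d\Psi$ at a zero in two ways. In the negative basis $(n_1,\dots,n_4,\theta,\partial_t,T_z\rho)$ the matrix of $d\Psi$ is block triangular, with diagonal blocks
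\[
\bigl(dh(n_1),\dots,dh(n_4)\bigr)\qquad\text{and}\qquad\bigl(-dR(\theta),\,-dR(\partial_t),\,df_z\bigr).
\]
Thus $d\Psi$ is invertible, and the intersection of $R$ with $f_v(\rho)$ has sign $-\operatorname{sign}\det d\Psi$.

On the other hand, $\partial_\lambda\Psi=(u,0)$ and $\partial_t\Psi=(0,\lambda u)$. Let a dot denote the derivative along a tangent vector of $\s\times\tau\times\rho$, and write $\dot G=(\xi_1,\xi_2,\xi_3)$. Then $\dot u=\xi_1$, and by \eqref{eq: chord} we have $\dot c-\dot b\equiv(1-t)\lambda\xi_2$ and $\dot a-\dot c\equiv t\lambda\xi_3$ modulo $u$. In the normal coordinates \eqref{eq: normal} this gives
\[
\dot\Psi\equiv\bigl(\lambda(\eta_1+t\eta_2),\ \lambda t(1-t)\eta_2\bigr)\qquad\text{modulo }(u,0),\ (0,u).
\]
The right side is obtained from $(\eta_1,\eta_2)$ by a triangular matrix with positive diagonal. Moving $\lambda,t$ to the front of the variables preserves orientation. Reordering the target $\R u\oplus u^\perp\oplus\R u\oplus u^\perp$ as $\R u\oplus\R u\oplus u^\perp\oplus u^\perp$ reverses it. Hence $G$ is transverse to $\Delta$ at this point, and this intersection also has sign $-\operatorname{sign}\det d\Psi$.

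Carry this out for every $W$. Then $G$ maps the $5$-skeleton of $X$ into $Y\smallsetminus\Delta$ and is transverse to $\Delta$ on each $6$-cell. The pullback of the Thom class is represented by the cochain of intersection numbers with $\Delta$, so
\begin{equation}\label{eq: O3 sum}
G^*U=\Bigl[\,\sum_{W\in\bW}j_W(r_W)\Bigr],\qquad r_W(\rho)=R\cdot f_v(\rho).
\end{equation}

\medskip
\noindent\textbf{Step 4: replacing $R$ by $W$.}
Let $\alpha'$ and $\beta'$ be the projections of $A$ to $D$ and $E$, regarded as $1$-chains. The chords over $\partial A$ are constant, so $\partial R=f(\alpha')-f(\beta')$. By \eqref{eq: boundary A}, the chains $\alpha'-\alpha$ and $\beta'-\beta$ are cycles, and they bound in the disks $D$ and $E$. Hence there is a $2$-chain $N$ in $f(D\cup E)$ such that $R-W-N$ is a cycle. This cycle misses the image under $f_v$ of the $1$-skeleton of $L$. Write it as $\partial Q$, with $Q$ a $3$-chain in $\R^4$ that misses the images of the vertices of $L$.

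Since $v$ is small, $f(D\cup E)$ misses $f_v(L)$ by \eqref{eq: disjoint}, and $W\cdot f_v(\rho)=W\cdot f(\rho)$. For every $2$-simplex $\rho$ of $L$ we obtain
\[
r_W(\rho)-c_W(\rho)=\partial Q\cdot f_v(\rho)=\pm\,Q\cdot f_v(\partial\rho),
\]
with a sign depending only on the dimensions. So $r_W-c_W$ is the coboundary of the $1$-cochain $e\mapsto\pm\,Q\cdot f_v(e)$ on $L$. Since $j_W$ commutes with the coboundary, \eqref{eq: w3 sum} and \eqref{eq: O3 sum} give $G^*U=[w_3]$.
\end{proof}

\section{An example with nonzero obstruction}\label{sec: example}

We finish with the basic example of \cite{FKT}, in the form used in \cite[Section 6]{AK}. This section is not needed for Theorem \ref{thm: main}. Its cup product calculation is that of Arone and Krushkal; the parity argument is van Kampen's, applied to an arbitrary equivariant map.

Let $P$ be the $2$-skeleton of the $6$-simplex, and let $P_0$ be obtained by deleting the interior of one triangle $\s_0$. Put $\gamma=\partial\s_0$, and let $S$ be the boundary of the tetrahedron on the other four vertices. Take a second copy $P_0',\gamma',S'$. Form $K$ by gluing $P_0$ and $P_0'$ to a triangulated torus $T=\gamma\times\gamma'$ along its two coordinate circles. The van Kampen obstruction of $K$ vanishes \cite{FKT}, and $S,S',T$ are pairwise disjoint subcomplexes.

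\begin{proposition}
For every $\Sigma_2$-map $g\colon\Cs(K,2)\to S^3$, the class $G^*U$ is nonzero on $\Cs(K,3)$. Hence $\Ob$ and $\Wh$ are nonzero for all choices, and $K$ does not embed in $\R^4$.
\end{proposition}

\begin{proof}
We use van Kampen's theorem \cite{vK} that the mod $2$ obstruction of $P$ takes the value $1$ on the sum of all $4$-cells of $\Cs(P,2)/\Sigma_2$. Extend $g|_{\Cs(P_0,2)}$ equivariantly over the $3$-skeleton of $\Cs(P,2)$. The degrees on the boundaries of the $4$-cells represent that obstruction. Up to symmetry they can be nonzero only on the cells $\s_0\times\rho$ with $\rho\subset S$, where they add up to the degree of $g$ on $\gamma\times S$. This degree is therefore odd, and so is the degree on $\gamma'\times S'$. The degrees on $\gamma'\times S$ and $\gamma\times S'$ are zero, because $\gamma'$ bounds in $P_0'$ and $\gamma$ bounds in $P_0$.

Forget the group action, and let $\omega_1,\omega_2,\omega_3\in H^3(Y)$ come from the three factors. Each coordinate $S^3\times S^3$ in $Y$ meets $\Delta$ transversely in one point, so $U=\pm\omega_1\omega_2\pm\omega_2\omega_3\pm\omega_3\omega_1$. On $S\times S'\times T$ we have $G^*\omega_1=0$, since $H^3(S\times S')=0$. The value of $G^*(\omega_2\omega_3)$ on this $6$-manifold is, up to sign, the product of the two odd degrees. Thus $G^*U\neq0$. The remaining statements follow from Corollary \ref{cor: Thom} and the equality $G^*U=[w_3]$ for adapted maps.
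\end{proof}

\end{document}
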